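\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\title{Complete graphs and extremal error terms for\\ realizable distance orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $R(G)$ be the least $d$ such that every total order on the edges of $G$ is the order of their lengths in some placement of the vertices in $\R^d$. We prove that $R(K_n)=n-2$ for all $n\geq3$ and that $R(K_{n,n})=n-1$ for all $n\geq2$. The first result closes a gap of a factor of two left by Bilu and Linial. Maldonado, Mart\'inez-Sandoval, Raggi and Rold\'an-Pensado showed that a disjoint second copy of $K_n$ forces dimension $n-1$. We show that the smallest second clique with this effect has only $n^{1/3+o(1)}$ vertices. We also refine their estimate $dn+o(n)$ for the largest number of edges of an $n$-vertex graph with $R(G)\leq d$. This number is $dn+\Theta(n/\ln n)$ for every fixed $d\geq2$, while on the real line it is $n+n^{1/2+o(1)}$.
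\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{State of the art}

How many dimensions are needed to reproduce the ranking of a family of distances, when their values may be changed at will? The question arose in nonmetric multidimensional scaling \cite{Shepard,Guttman} and reappeared in the theory of metric embeddings \cite{BL}. We use the following formulation from \cite{MMRR}. A total order $\prec$ on the edges of a graph $G$ is \emph{realizable in $\R^d$} if the vertices can be placed at distinct points of $\R^d$ so that the edge lengths increase strictly along $\prec$. The graph is \emph{realizable in $\R^d$} if all its edge orders are, and $R(G)$ denotes the least such $d$.

The central case is the complete graph. Guttman and Lingoes \cite{Guttman,Lingoes} proved that $R(K_n)\leq n-2$, and Almendra-Hern\'andez and Mart\'inez-Sandoval \cite{AM} found a geometric proof. Bilu and Linial \cite{BL} obtained the lower bound $\lfloor n/2\rfloor$ and asked about the gap. The best lower bound so far is $\lfloor n/2\rfloor+1$ for $n\geq5$, which follows from work of Maehara \cite{Maehara} (see \cite[Section~1.1]{MMRR}). Equality in the upper bound was known only for $n\leq6$.

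For complete bipartite graphs, $n-1\leq R(K_{n,m})\leq n$ when $2\leq n\leq m$ \cite{AM}. Maldonado, Raggi and Rold\'an-Pensado \cite{MRR} proved that the value is $n$ if $n<m$, which leaves the balanced case.

The work closest to ours is that of Maldonado, Mart\'inez-Sandoval, Raggi and Rold\'an-Pensado \cite{MMRR}. They proved that $R(K_n\sqcup K_n)=n-1$ for $n\geq3$. They also introduced the largest number $\ex_{\R^d}(n)$ of edges of an $n$-vertex graph realizable in $\R^d$. For the \emph{error term} $E_d(n)=\ex_{\R^d}(n)-dn$, with $d$ fixed, they showed that
\begin{equation}\label{eq:known}
 -\binom{d+1}{2}\leq E_d(n)\leq O\!\left(\frac{n}{\ln n}\right)
 \qquad\text{and}\qquad
 E_1(n)\geq\frac{\ln n}{\ln 3}-O(\ln\ln n).
\end{equation}
Their paper ends by asking for the order of $E_d(n)$, for $R(K_n)$ and for $R(K_{n,n})$ \cite[Problems~6.1, 6.3 and~6.4]{MMRR}.

\subsection{Our contributions}

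Our main result is that the bound of Guttman and Lingoes is always attained.

\begin{theorem}\label{thm:Kn}
For every $n\geq3$,
\[
 R(K_n)=n-2.
\]
\end{theorem}

The extremal order is explicit, and the proof is a comparison of Perron eigenvalues. In particular, dimension $n-1$ is already forced by a graph on $n+1$ vertices, against the $2n$ vertices of $K_n\sqcup K_n$.

It follows that the second component of $K_n\sqcup K_n$ adds exactly one dimension. We determine, up to a logarithmic factor, how large it has to be in order to do so.

\begin{theorem}\label{thm:union}
There is an absolute constant $C$ such that, for $n\geq3$ and $2\leq m\leq n$,
\[
 R(K_n\sqcup K_m)=
 \begin{cases}
  n-2 & \text{if } m\leq \frac13 n^{1/3},\\[2pt]
  n-1 & \text{if } m\geq Cn^{1/3}(\ln n)^{2/3}.
 \end{cases}
\]
\end{theorem}

We also settle the remaining complete bipartite graphs. Here it is the known lower bound that is tight.

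\begin{theorem}\label{thm:Knn}
For every $n\geq2$, we have $R(K_{n,n})=n-1$.
\end{theorem}

The answer to the extremal problem depends on the dimension. From the plane on, the upper bound in \eqref{eq:known} has the correct order.

\begin{theorem}\label{thm:exd}
For every fixed $d\geq2$,
\[
 \ex_{\R^d}(n)=dn+\Theta\!\left(\frac{n}{\ln n}\right).
\]
\end{theorem}

On the line, both of the earlier bounds are far from the truth.

\begin{theorem}\label{thm:ex1}
We have
\[
 n+\frac{\sqrt n}{32}-2\leq\ex_{\R}(n)\leq n+O\!\left(\sqrt n\,(\ln n)^{3/2}\right).
\]
\end{theorem}

Along the way we show that $k$ disjoint cycles of length $1024k$ are realizable in $\R$. The length required in \cite[Theorem~1.4]{MMRR} is exponential in $k$.

\subsection{Organization of the paper}

Section~\ref{sec:basic} contains the standard facts that we need. Theorems~\ref{thm:Kn} to~\ref{thm:ex1} are proved, one per section, in Sections~\ref{sec:Kn} to~\ref{sec:line}. Section~\ref{sec:final} describes what remains open.

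\section{Basic properties of realizability}\label{sec:basic}

We write $[n]=\{1,\dots,n\}$, $\one$ for the all-ones vector and $\one_X$ for the indicator vector of a set $X$. We identify a graph with its adjacency matrix. For a symmetric matrix $A$, put
\[
 \lambda(A)=\max\{x\tr Ax:\ x\perp\one,\ \norm{x}=1\}.
\]
This function is continuous, subadditive and positively homogeneous. The next lemma is Schoenberg's criterion \cite{Schoenberg}, with the additive constant used by Lingoes \cite{Lingoes}.

\begin{lemma}\label{lem:schoenberg}
Let $A$ be a symmetric $n\times n$ matrix with zero diagonal and let $c\in\R$. Points $p_1,\dots,p_n$ of a Euclidean space with $\norm{p_i-p_j}^2=c+A_{ij}$ for $i\neq j$ exist if and only if $c\geq\lambda(A)$. Such points satisfy
\begin{equation}\label{eq:identity}
 2\Bigl\lVert\sum_i x_ip_i\Bigr\rVert^2=c\norm{x}^2-x\tr Ax
 \qquad\text{for all } x\perp\one,
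\end{equation}
so they are affinely dependent if and only if $c=\lambda(A)$.
\end{lemma}

\begin{proof}
Expanding the squared distances gives \eqref{eq:identity}, and hence $c\geq\lambda(A)$. Conversely, if $c\geq\lambda(A)$, the right side of \eqref{eq:identity} is positive semidefinite on $\one^\perp$. It then equals $2\norm{Tx}^2$ for a linear map $T$, and we take $p_i=T(\one_{\{i\}}-\one_{\{1\}})$.
\end{proof}

\begin{observation}\label{obs:easy}
The following facts are used in \cite[Sections~2 and~5]{MMRR}.
\begin{itemize}
 \item[(a)] Coincident vertices do no harm, since a small perturbation separates them and keeps all strict comparisons.
 \item[(b)] If $\varepsilon=\varepsilon(d)>0$ is small, any lengths in $[1,1+\varepsilon]$ on $K_{d+1}$ are those of a nondegenerate simplex. Thus $R(G)\leq d$ if all components of $G$ have at most $d+1$ vertices.
 \item[(c)] A cycle can be mapped to the line with edge lengths $\ell_1,\dots,\ell_k$ if and only if $\sum_i\pm\ell_i=0$ for some choice of signs.
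 \item[(d)] Adding a bridge preserves realizability, because one of its sides can be translated.
\end{itemize}
\end{observation}

\section{The value of $R(K_n)$}\label{sec:Kn}

Call an edge $ij$ of the complete graph on $[n]$ \emph{odd} or \emph{even} according to the parity of $i+j$. Let $\prec_n$ list first the odd edges in lexicographic order, and then the even edges in the reverse of that order. For $n=5$ it reads
\[
 12\prec14\prec23\prec25\prec34\prec45\ \prec\ 35\prec24\prec15\prec13.
\]

\begin{proposition}\label{prop:independent}
Let $n\geq3$. If $p_1,\dots,p_n$ realize $\prec_n$, then $p_2,\dots,p_n$ are affinely independent.
\end{proposition}

The idea is as follows. After a change of signs, the deviations of the squared distances from a middle value $c$ form a nonnegative matrix. An affine dependence among $p_2,\dots,p_n$ would make the part of this matrix on $\{2,\dots,n\}$ have spectral radius at least $c$. Lowering all indices by one increases the entries. This leaves enough room to make the matrix symmetric under a pairing of odd and even indices, and the Perron vector then violates \eqref{eq:identity}.

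We write $\rho$ for the spectral radius and compare matrices entrywise. By the Perron--Frobenius theorem \cite[Chapter~8]{HJ}, an irreducible nonnegative matrix $U$ has a positive eigenvector for $\rho(U)$, unique up to scaling. Moreover, $\rho(V)<\rho(U)$ whenever $0\leq V\leq U$ and $V\neq U$.

\begin{proof}[Proof of Proposition~\ref{prop:independent}]
Choose $c$ strictly between the squared lengths of the longest odd edge and the shortest even edge. Write
\[
 \norm{p_i-p_j}^2=c+(-1)^{i+j}w_{ij}\qquad(i\neq j),
\]
and set $w_{ii}=0$. Then $w_{ij}>0$ for $i\neq j$. Among the edges of either parity, $w_{ij}$ decreases strictly along the lexicographic order. In particular, for $i<j$ and $k<l$,
\begin{equation}\label{eq:monotone}
 w_{kl}\leq w_{ij}\qquad\text{if } i\leq k,\ j\leq l\ \text{ and }\ i+j\equiv k+l\pmod 2.
\end{equation}
By \eqref{eq:identity}, every $x\perp\one$ satisfies
\begin{equation}\label{eq:form}
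 \sum_{i,j}(-1)^{i+j}w_{ij}x_ix_j\leq c\norm{x}^2,
\end{equation}
with equality exactly when $\sum_i x_ip_i=0$.

Let $N=2\lfloor n/2\rfloor$, and let $\sigma$ be the permutation of $[N]$ that swaps $2k-1$ and $2k$ for every $k$. Define a symmetric $N\times N$ matrix by
\[
 U_{ij}=\min\{w_{ij},\,w_{\sigma(i)\sigma(j)}\}.
\]
Its off-diagonal entries are positive and it is invariant under $\sigma$. By uniqueness, its positive unit eigenvector $y$ is invariant under $\sigma$ too. Put $x_i=(-1)^iy_i$ for $i\leq N$, and $x_n=0$ if $n$ is odd. The coordinates of $x$ cancel in pairs, so \eqref{eq:form} applies and gives
\begin{equation}\label{eq:rhoU}
 \rho(U)=y\tr Uy\leq\sum_{i,j\leq N}w_{ij}y_iy_j\leq c.
\end{equation}

Next let $V_{ij}=w_{i+1,j+1}$ for $i,j\in[n-1]$. If $n$ is even, add a zero row and column, so that $V$ is $N\times N$ in all cases. We claim that $V\leq U$. Let $i<j\leq n-1$. The edges $\{i,j\}$, $\{\sigma(i),\sigma(j)\}$ and $\{i+1,j+1\}$ have the same parity. Each of the first two has its smaller end at most $i+1$ and its larger end at most $j+1$. Hence \eqref{eq:monotone} gives $V_{ij}\leq U_{ij}$. Also $V_{12}=w_{23}<w_{12}=U_{12}$. Together with \eqref{eq:rhoU}, this shows that $\rho(V)<\rho(U)\leq c$.

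Now let $x\perp\one$ be any nonzero vector with $x_1=0$. Then
\[
 \sum_{i,j}(-1)^{i+j}w_{ij}x_ix_j
 \leq\sum_{i,j\geq2}w_{ij}|x_i||x_j|
 \leq\rho(V)\norm{x}^2<c\norm{x}^2.
\]
So \eqref{eq:form} is strict, and $\sum_{i\geq2}x_ip_i\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kn}]
By Proposition~\ref{prop:independent}, every realization of $\prec_n$ spans at least $n-2$ dimensions. For the known upper bound, let $A_{ij}$ be the rank of $ij$ in a given order and apply Lemma~\ref{lem:schoenberg} with $c=\lambda(A)$. The resulting $n$ points are affinely dependent, so they fit in $\R^{n-2}$.
\end{proof}

\section{The value of $R(K_n\sqcup K_m)$}\label{sec:union}

By Theorem~\ref{thm:Kn} and Observation~\ref{obs:easy}(b), the value is $n-2$ or $n-1$. We first treat small $m$.

\begin{proof}[Proof of the first case of Theorem~\ref{thm:union}]
Suppose that $n\geq27m^3$ and fix an order. Select edges from the largest downwards, and stop as soon as some vertex $v$ of $K_n$ lies in $\Delta=4m^2$ selected edges. Let $A$ and $B$ be the graphs of selected edges in $K_n$ and in $K_m$. Then $A$ has maximum degree $\Delta$, and $\lambda(B)\leq m-1$.

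Let $y$ be the unit vector equal to $1/\sqrt2$ at $v$, to $1/\sqrt{2\Delta}$ at its neighbours in $A$, and to $0$ elsewhere. Its coordinate sum is $\sigma=(2m+1)/\sqrt2$. We have $y\tr Ay\geq2m$ and $y\tr A\one\leq\Delta\sigma$. The vector $x=y-(\sigma/n)\one$ is orthogonal to $\one$, has norm at most $1$, and satisfies
\[
 x\tr Ax\geq2m-\frac{2\Delta\sigma^2}{n}=2m-\frac{4m^2(2m+1)^2}{n}\geq2m-\frac{25m^4}{n}\geq m.
\]
Thus $\lambda(A)\geq m>\lambda(B)$.

Add to each off-diagonal entry of $A$ and $B$ the rank of the corresponding edge times a small $\varepsilon>0$. The entries of the new matrices $A'$ and $B'$ follow the given order, and $c=\lambda(A')>\lambda(B')$. Lemma~\ref{lem:schoenberg} realizes the squared lengths $c+A'_{ij}$ by $n$ affinely dependent points, and the squared lengths $c+B'_{ij}$ by $m\leq n-1$ points. Both sets fit in $\R^{n-2}$.
\end{proof}

For large $m$ we follow \cite{MMRR} in trapping all edges of one clique between two blocks of edges of the other. There the trapped edges are ordered arbitrarily. We gain by ordering them so that $\lambda$ stays small on all initial segments.

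\begin{lemma}\label{lem:chain}
Let $L=\lfloor\log_2n\rfloor+1$ and $\Lambda=(nL^2)^{1/3}$. There is an absolute constant $C_1$ such that, for large $n$, the edges of $K_n$ can be listed so that every initial segment $A$ satisfies $\lambda(A)\leq C_1\Lambda$.
\end{lemma}

The lexicographic order is not good enough, because a star with $n/2$ edges has $\lambda$ of order $\sqrt n$. We therefore begin with a sparse random graph whose quadratic form is very negative in the directions of these stars. We use a theorem of Lei and Rinaldo \cite[Theorem~5.2]{LR} in the following form. There is an absolute constant $C_0$ such that, if a random graph $S$ on $[n]$ has independent edges, each of probability at most $p$, and $pn\geq\ln n$, then
\[
 \norm{S-\mathbb E S}\leq C_0\sqrt{pn}
\]
in operator norm, with probability at least $1-n^{-6}$.

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Put $p=\Lambda^2/n$, so that $p/L^2=1/\Lambda$. For large $n$ we have $p\leq1/2$ and $pn\geq\ln n$. For each $0\leq\ell<L$, partition $[n]$ into consecutive intervals of length $2^\ell$, the last one possibly shorter. With $Z$ running over the intervals of all $L$ partitions, define
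\[
 P=p\,\one\one\tr-\frac pL\sum_Z\one_Z\one_Z\tr.
\]
This matrix has zero diagonal and entries in $[0,p]$, and $\lambda(P)\leq0$. Write $y(X)=\sum_{i\in X}y_i$. As in the Rademacher--Menshov argument, every $[t]$ is a disjoint union of at most $L$ of the intervals, so $y([t])^2\leq L\sum_Zy(Z)^2$. Therefore
\begin{equation}\label{eq:support}
 y\tr Py\leq p\,y([n])^2-\frac1\Lambda\,y([t])^2
 \qquad(y\in\R^n,\ t\in[n]).
\end{equation}

Take independent uniform variables $\xi_{ij}\in[0,1]$ for $i<j$. For each multiple $\tau\in[0,1]$ of $n^{-5}$, let $S_\tau$ consist of the edges with $\xi_{ij}<\tau P_{ij}$. With probability at least $1-1/n$, we have $\norm{S_\tau-\tau P}\leq C_0\Lambda$ for all these $\tau$. Two given edges appear at the same step with probability at most $n^{-5}$. So we may fix an outcome in which the norm bounds hold and the edges appear one at a time.

List the edges of $S=S_1$ in order of appearance, and then all other edges lexicographically. An initial segment inside $S$ is some $S_\tau$, and $\lambda(S_\tau)\leq C_0\Lambda$. A later initial segment $A$ is, for some $r<t$, the disjoint union of four graphs:
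\begin{enumerate}
 \item all edges that meet $[r-1]$;
 \item the edges $rj$ with $r<j\leq t$;
 \item the edges $rj$ of $S$ with $j>t$;
 \item the edges of $S$ inside $\{r+1,\dots,n\}$.
\end{enumerate}
Let $x\perp\one$ be a unit vector. Let $y$ be obtained from $x$ by setting the first $r$ coordinates to zero, and put $\sigma=y([n])$. We bound the four contributions to $x\tr Ax$.

The first is $-(x_r+\sigma)^2-\sum_{i<r}x_i^2\leq-(x_r+\sigma)^2$. The second is
\[
 2x_r\,y([t])\leq\Lambda+y([t])^2/\Lambda.
\]
The third comes from a star, so it is at most
\[
 \sqrt{\deg_S r}=\norm{S\one_{\{r\}}}\leq C_0\Lambda+p\sqrt n\leq(C_0+1)\Lambda.
\]
By \eqref{eq:support} and $p\sigma^2\leq\sigma^2/2\leq(x_r+\sigma)^2+1$, the fourth is
\[
 y\tr Sy\leq C_0\Lambda+(x_r+\sigma)^2+1-y([t])^2/\Lambda.
\]
The sum of the four bounds is $(2C_0+2)\Lambda+1$.
\end{proof}

\begin{proof}[Proof of the second case of Theorem~\ref{thm:union}]
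Let $h=\lfloor m/2\rfloor$. If $C$ is large, the hypothesis $Cn^{1/3}(\ln n)^{2/3}\leq m\leq n$ implies that Lemma~\ref{lem:chain} applies and that $h-1\geq C_1\Lambda$. Let $e_1,\dots,e_M$ be the list given by the lemma, and put $A_t=\{e_1,\dots,e_t\}$. Choose disjoint sets $X$ and $Y$ of $h$ vertices of $K_m$. Take any order in which the edges between $X$ and $Y$ come first, then $e_M\prec\dots\prec e_1$, and then the remaining edges.

In a realization, let $s$ be the largest squared distance between $X$ and $Y$, and let $s'$ be the smallest one inside $X$ or inside $Y$. Applying \eqref{eq:identity} with $c=0$ to $\one_X-\one_Y$ gives $2h(h-1)s'\leq2h^2s$, that is,
\[
 s'-s\leq\frac{s}{h-1}.
\]
This is the two-cluster inequality \cite{Maehara,DM}; see also \cite[Lemma~3.2]{MMRR}.

The squared lengths in $K_n$ lie in $(s,s')$ and decrease along the list. So they can be written as $s+A_{ij}$, where $A=\sum_tc_tA_t$, all $c_t$ are positive, and $\sum_tc_t<s'-s$. Hence
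\[
 \lambda(A)\leq C_1\Lambda\sum_tc_t<\frac{C_1\Lambda}{h-1}\,s\leq s.
\]
By Lemma~\ref{lem:schoenberg}, the $n$ vertices of $K_n$ are affinely independent.
\end{proof}

\section{The value of $R(K_{n,n})$}\label{sec:Knn}

An order on $K_{n,n}$ is an order on the positions of an $n\times n$ matrix. The real matrices whose entries follow it strictly form an open convex cone $\mathcal C$. For a matrix $D$, let $\alpha_i(D)$ be the determinant obtained after replacing row $i$ by ones. This is the sum of the cofactors of row $i$, so
\begin{equation}\label{eq:cofactor}
 \sum_i\alpha_i(D)D_{ij}=\det D\qquad\text{for every } j.
\end{equation}
The polynomials $\alpha_i$ and their sum are nonzero, as the identity matrix shows.

We will put one side of the graph on the unit sphere and the other side near its centre. This works when the numbers $|\alpha_i|$ are the side lengths of a polygon.

\begin{lemma}\label{lem:polygon}
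Let $n\geq3$. If some $D\in\mathcal C$ satisfies $|\alpha_i(D)|<\sum_{k\neq i}|\alpha_k(D)|$ for all $i$, then the order is realizable in $\R^{n-1}$.
\end{lemma}

\begin{proof}
First we recall that positive numbers $a_1\geq\dots\geq a_n$, each less than the sum of the others, are the side lengths of a closed polygon spanning $\R^{n-1}$. For $n=3$ this is clear. For $n\geq4$, replace $a_{n-1}$ and $a_n$ by a number $b$ slightly below their sum. The strict inequalities persist, since $b<a_1+a_2$. By induction we obtain a polygon spanning $\R^{n-2}$. Replace its side of length $b$ by two sides of lengths $a_{n-1}$ and $a_n$ that meet outside $\R^{n-2}$.

After perturbing $D$, we may assume that all $\alpha_i=\alpha_i(D)$ and their sum are nonzero. The polygon gives unit vectors $u_1,\dots,u_n$ spanning $\R^{n-1}$ with $\sum_i\alpha_iu_i=0$. The map $v\mapsto(\langle u_i,v\rangle)_i$ is then an isomorphism from $\R^{n-1}$ onto $\alpha^\perp$.

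Let $c=\det D/\sum_i\alpha_i$. By \eqref{eq:cofactor}, every column of the matrix $(D_{ij}-c)$ lies in $\alpha^\perp$. So there are vectors $v_j$ with $\langle u_i,v_j\rangle=D_{ij}-c$. Then
\[
 \norm{u_i+\varepsilon v_j}^2=1+2\varepsilon(D_{ij}-c)+O(\varepsilon^2),
\]
and for small $\varepsilon>0$ the points $u_i$ and $-\varepsilon v_j$ realize the order.
\end{proof}

Call row $i$ \emph{dominant} if $|\alpha_i(D)|\geq\sum_{k\neq i}|\alpha_k(D)|$ for every $D\in\mathcal C$. Dominant columns are defined by transposition.

\begin{lemma}\label{lem:dominant}
For $n\geq2$, no order has both a dominant row and a dominant column.
\end{lemma}

\begin{proof}
Let $(a,b)$ be the largest position, and let $D'$ be $D$ without row $a$ and column $b$. We can send $D_{ab}$ to $+\infty$ inside $\mathcal C$ while fixing the other entries. Then $\alpha_a(D)$ is constant, and
\[
 \alpha_i(D)=(-1)^{a+b}D_{ab}\,\alpha_i(D')+O(1)\qquad(i\neq a),
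\]
where rows keep their labels. Every matrix that follows the induced order occurs as such a $D'$, and a generic one has $\alpha_i(D')\neq0$. So row $a$ is not dominant. Dividing by $D_{ab}$ shows that a dominant row remains dominant for the induced order. The same statements hold for columns, and also for the smallest position, whose entry can be sent to $-\infty$.

A counterexample for $n\geq3$ thus yields one for $n-1$. For $n=2$, the largest and the smallest position must both avoid the dominant row and the dominant column. Only one position does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Knn}]
The lower bound is in \cite{AM}, and $K_{2,2}=C_4$ is realizable on the line \cite[Section~2]{MMRR}. Let $n\geq3$ and suppose that an order is not realizable in $\R^{n-1}$. By Lemma~\ref{lem:polygon}, $\mathcal C$ is covered by the closed sets
\[
 F_i=\Bigl\{D:\ |\alpha_i(D)|\geq\sum_{k\neq i}|\alpha_k(D)|\Bigr\}.
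\]
If $D\in F_i\cap F_k$ with $i\neq k$, then $|\alpha_i|=|\alpha_k|$ and all other $\alpha_l$ vanish. There are two possibilities.
\begin{itemize}
 \item If $\alpha\neq0$, then \eqref{eq:cofactor} shows that the sum or the difference of rows $i$ and $k$ is a constant vector. This is a linear condition of codimension $n-1\geq2$.
 \item If $\alpha=0$, then the $n$ rows have rank at most $n-2$ in the $(n-1)$-dimensional space $\R^n/\R\one$. This condition has codimension $2$.
\end{itemize}
So the sets $F_i$ are pairwise disjoint outside an algebraic set $Z$ of codimension at least $2$. The set $\mathcal C\setminus Z$ is connected, and hence lies in a single $F_i$. It is also dense in $\mathcal C$, so row $i$ is dominant. The same argument for the transposed order gives a dominant column, contrary to Lemma~\ref{lem:dominant}.
\end{proof}

\section{The extremal problem in $\R^d$}\label{sec:higher}

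Fix $d\geq2$. The upper bound in Theorem~\ref{thm:exd} is \eqref{eq:known}. For the lower bound we start, as in \cite[Proposition~2.2]{MMRR}, from simplices with nearly unit edges. The new ingredient is a linkage of logarithmic size that can be folded so as to accept one extra edge.

\begin{proposition}\label{prop:linkage}
There are $\varepsilon,C>0$, depending only on $d$, such that for every $k\geq1$ there is a graph $H_k$ with an edge $e^*$ and the following properties.
\begin{itemize}
 \item[(i)] The graph $H_k-e^*$ arises from a $d$-clique, the \emph{root}, by adding $v$ vertices and $dv$ edges, where $v\leq Ck$.
 \item[(ii)] For any prescribed edge lengths in $[1,1+\varepsilon]$, some map $V(H_k)\to\R^d$ gives $e^*$ its length up to an error of $C2^{-k}$, and gives all other edges their exact lengths.
\end{itemize}
\end{proposition}

The linkage passes an angle along a chain of small pieces. Some pieces add one of many available constants to the angle, and the others contract it. We then use the usual covering argument for iterated function systems. Throughout, the prescribed lengths lie in $[1,1+\varepsilon]$, and $\varepsilon$ is decreased finitely many times, independently of $k$.

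\medskip\noindent\emph{Hinges.}
A \emph{hinge} $(Q,a,x)$ consists of a $(d-1)$-clique $Q$ and vertices $a$ and $x$, possibly equal, adjacent to all of $Q$. Once it is placed, the affine hull of $Q$ is an \emph{axis} of codimension $2$. The \emph{angle} $\phi\in\R/2\pi\mathbb Z$ of the hinge is the rotation angle from $a$ to $x$ about the axis, for a chosen orientation. We have
\begin{equation}\label{eq:hinge}
 \norm{a-x}^2=\alpha-\beta\cos\phi,
\end{equation}
where $\alpha$ and $\beta$ depend continuously on the prescribed lengths. For unit lengths $\alpha=\beta=d/(d-1)$, so every number in $(0,1]$ is interior to the range of \eqref{eq:hinge}.

Each of the next two pieces is attached to a hinge, produces a new hinge, and adds $d$ edges per new vertex.

\medskip\noindent\emph{Rotors.}
If $d\geq3$, add a vertex $x'$ joined to $Q\cup\{x\}$, and put $\theta=\arccos(1/d)$. This is the dihedral angle of a regular $d$-simplex.

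If $d=2$ and $Q=\{q\}$, we use the Moser spindle \cite{Moser}. Add vertices $x_1,y,x',x_1',y'$ and ten edges, forming the triangles $qxx_1$, $xx_1y$, $qx'x_1'$, $x'x_1'y'$ and the edge $yy'$. For unit lengths, the triangles form two rhombi with diagonals $\norm{q-y}=\norm{q-y'}=\sqrt3$. We place the second as the rotation of the first about $q$ through $\theta=\arccos(5/6)$, which makes $\norm{y-y'}=1$. The four triangles and $qyy'$ are nondegenerate, so this placement extends continuously to nearby lengths.

In both cases the new hinge is $(Q,a,x')$. Choosing between two mirror images, we can give it either of the angles $\phi\pm\theta'$. Here $\theta'$ depends only on the prescribed lengths and tends to $\theta$ as $\varepsilon\to0$. Since $2\cos\theta$ is rational and not an integer, $\theta/\pi$ is irrational, and the multiples of $2\theta$ are dense in the circle. We conclude:
\begin{itemize}
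 \item[($*$)] For each $\delta>0$ there is an $M\geq2$ such that, if $\varepsilon$ is small, the total turns available to $M$ consecutive rotors meet every arc of length $\delta$. These turns do not depend on the incoming angle.
\end{itemize}

\medskip\noindent\emph{Contractors.}
Choose $q\in Q$ and let $Q'=Q\setminus\{q\}$. Add three vertices:
\[
 x_1\text{ joined to }Q\cup\{x\},\qquad
 y\text{ joined to }Q'\cup\{x,x_1\},\qquad
 z\text{ joined to }Q'\cup\{a,y\}.
\]
The new hinge is $(Q'\cup\{z\},a,y)$. Place $x_1$ on the positive side of $x$ about the axis. Place $y$ so that the hyperplane through $Q'\cup\{x,x_1\}$ separates it from $q$. As $\phi$ varies, $x$, $x_1$ and $y$ turn rigidly about the axis, so
\[
 \norm{a-y}^2=A-B\cos(\phi+\omega).
\]

Consider unit lengths first. Then $y=\frac2d\bigl(x+x_1+\sum_{u\in Q'}u\bigr)-q$. The components of $x$ and $x_1$ orthogonal to the axis are not opposite, so $y$ is off the axis. We may thus take $B>0$, and $A,B,\omega$ vary continuously for nearby lengths. At $\phi=0$ we have $a=x$ and $\norm{a-y}=1$, so $A-B\leq1$. Also $A-B>0$, because $\norm{q-y}^2=2(d+1)/d$ differs from $\norm{q-a}^2=1$.

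Let $\phi_*$ be the value of $-\omega$ for unit lengths, and let $\alpha',\beta'$ be the coefficients in \eqref{eq:hinge} for the new hinge. Since $A-B\in(0,1]$ for unit lengths, the equation
\[
 \alpha'-\beta'\cos g(\phi)=A-B\cos(\phi+\omega)
\]
defines $g(\phi)\in(0,\pi)$ for $\phi$ near $\phi_*$ and small $\varepsilon$. A copy of the new hinge with angle $g(\phi)$ has the same distances on $Q'\cup\{a,y\}$ as the points already placed. An isometry matching these points gives a position for $z$. With a suitable orientation, the new hinge has angle $g(\phi)$.

For unit lengths, $g$ is a nonconstant analytic function $g_0$ with $g_0'(\phi_*)=0$. Choose $0<r<1$ so that $g_0$ is defined and $|g_0'|\leq1/4$ on $X^+=[\phi_*-3r,\phi_*+3r]$. Put $X=[\phi_*-r,\phi_*+r]$, and let $2\delta>0$ be the length of $g_0(X)$. Note that $\delta<r$. As $\varepsilon\to0$, the functions $g$ converge to $g_0$ in $C^1(X^+)$. Hence:
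\begin{itemize}
 \item[($**$)] If $\varepsilon$ is small, the function $g$ of any contractor is defined and $\frac12$-Lipschitz on $X^+$, and $g(X)$ is an interval of length at least $\delta$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:linkage}]
Take $\delta$ from ($**$) and $M$ from ($*$). Start with a root $Q\cup\{a\}$ and the hinge $(Q,a,a)$. Attach $M$ rotors and then $k$ \emph{stages}, each consisting of a contractor followed by $M$ rotors. Finally add the edge $e^*=ax$ across the last hinge. It is not yet present, since $M\geq2$. This gives (i).

Fix the prescribed lengths, and let $g_i$ be the function of the $i$th contractor. By \eqref{eq:hinge}, some angle $\psi_k$ of the last hinge gives $e^*$ exactly its length. We work backwards from it. For $i=k,\dots,1$, use ($*$) and ($**$) to choose a total turn $\tau_i$ for the rotors of stage $i$, and a point $\psi_{i-1}\in X$, such that
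\[
 g_i(\psi_{i-1})+\tau_i=\psi_i.
\]

Now place the graph forwards. By ($*$), the first $M$ rotors can produce an angle $\phi_0\in X$, so $|\phi_0-\psi_0|\leq2r$. Suppose that $|\phi_{i-1}-\psi_{i-1}|\leq2r\cdot2^{-(i-1)}$. Then $\phi_{i-1}\in X^+$, so stage $i$ can be placed. Its outgoing angle $\phi_i=g_i(\phi_{i-1})+\tau_i$ satisfies $|\phi_i-\psi_i|\leq2r\cdot2^{-i}$. The last vertex $x$ is within distance $2$ of its axis, so the length of $e^*$ is wrong by at most $4r\cdot2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exd}]
Let $k=\lceil3\log_2n\rceil$. Identify the roots of $N=\lfloor(n-d)/(Ck)\rfloor$ copies of $H_k$. Add further vertices, each joined to the root, until there are $n$ vertices. The number of edges is
\[
 m=dn-\binom{d+1}{2}+N=dn+\Omega\!\left(\frac{n}{\ln n}\right).
\]
Given an order, prescribe the length $1+\varepsilon i/m$ for its $i$th edge. Place each copy of $H_k$ by Proposition~\ref{prop:linkage}, and each further vertex by Observation~\ref{obs:easy}(b). All the placements of the root are congruent, so they can be matched by isometries. Every error is at most $Cn^{-3}$, which is less than $\varepsilon/(2m)$ for large $n$. The lengths therefore follow the given order.
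\end{proof}

\section{The extremal problem on the real line}\label{sec:line}

Both bounds in Theorem~\ref{thm:ex1} come from asking how many cycles of a given length can coexist in a realizable graph.

\subsection{Many cycles of linear length}

The lower bound in \cite{MMRR} joins disjoint cycles by bridges, and closes each cycle by balancing signs. We keep this scheme, but the following lemma lets us use the ranks themselves as approximate lengths.

\begin{lemma}\label{lem:balance}
Let $K=1024k$ and let $y_1<\dots<y_K$ be integers in $[1,kK]$. There are signs $\varepsilon_i$ with $\bigl|\sum_i\varepsilon_iy_i\bigr|\leq K/4$.
\end{lemma}

\begin{proof}
Consider the indices $i\leq K/2$. For $1\leq t\leq K/2$, the differences $y_{i+t}-y_i$ sum to at most $tkK$. So fewer than $K/8$ of them exceed $8tk$. Let $N(t)$ count those that are at most $K/4$. Then $N(1)\geq3K/8$ and $N(K/4+1)=0$. Hence some $t\leq K/4$ has $N(t)\geq K/4>N(t+1)$. We obtain
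\begin{itemize}
 \item at least $K/4$ pairs $\{i,i+t\}$ with $t\leq y_{i+t}-y_i\leq K/4$, and
 \item more than $K/8$ pairs $\{i,i+t+1\}$ with $K/4<y_{i+t+1}-y_i\leq16tk$.
\end{itemize}
Choose greedily $16k$ pairs of each kind, all disjoint. This is possible because, before each choice, fewer than $64k=K/16$ indices are in use, and each lies in at most two pairs of a given kind.

Let $z_1,\dots,z_q$ list the chosen differences of the first kind, then those of the second kind, and then the unused $y_i$. The first kind sum to at least $16tk$, and the second kind sum to more than $4kK$. Thus
\[
 z_j\leq T_{j-1}\quad\text{for all } j,\qquad\text{where } T_j=K/4+z_1+\dots+z_j.
\]
Sign $z_q,\dots,z_1$ in turn, each against the sign of the current sum. If that sum has absolute value at most $T_j$ before $z_j$ is added, it has absolute value at most $T_{j-1}$ afterwards. It therefore ends in $[-K/4,K/4]$, and it is a signed sum of all the $y_i$.
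\end{proof}

\begin{proposition}\label{prop:cycles}
The disjoint union of $k$ cycles of length $1024k$ is realizable in $\R$.
\end{proposition}

\begin{proof}
Fix an order. Apply Lemma~\ref{lem:balance} to the ranks $y_1,\dots,y_K$ of the edges of one cycle, and put $\sigma=\sum_i\varepsilon_iy_i$. The lengths $y_i-\varepsilon_i\sigma/K$ have signed sum zero, so the cycle closes on the line. Do this for every cycle. Each length is within $1/4$ of its rank, so the order is realized.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ex1}]
Let $k=\lfloor\sqrt n/32\rfloor$. The cycles of Proposition~\ref{prop:cycles} use at most $n$ vertices. Add isolated vertices to reach $n$, and connect the graph with bridges. The result has $n+k-1$ edges and is realizable by Observation~\ref{obs:easy}(d).
\end{proof}

\subsection{An obstruction from short cycles}

Proposition~\ref{prop:cycles} is optimal up to a logarithmic factor. If all but one of the edges of a cycle are consecutive in the order, their lengths must spread out to compensate for the remaining edge. There is not enough room for many cycles to do this.

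\begin{proposition}\label{prop:obstruction}
Let $K\geq3$ be an integer and $T=\lceil\log_{3/2}K\rceil$. A graph with $2KT+1$ edge-disjoint cycles of length at most $K$ is not realizable in $\R$.
\end{proposition}

\begin{proof}
Mark one edge in each cycle, and call its other edges the \emph{body}. Set one cycle $D_0$ aside and split the others into $T$ groups of $2K$. In our order the body of $D_0$ comes first, then the groups one after another, and then the marked edge of $D_0$. Inside a group $D_1,\dots,D_{2K}$ we list
\begin{enumerate}
 \item the marked edges of $D_{K+1},\dots,D_{2K}$;
 \item the bodies of $D_1,\dots,D_{2K}$, one after another;
 \item the marked edges of $D_1,\dots,D_K$.
\end{enumerate}

Suppose that this order is realized on the line. We claim that the longest edge of each group is more than $3/2$ times as long as its shortest edge. Assume that this fails for some group. Let $[x_i,x_i+\delta_i]$ be the smallest interval containing the body lengths of $D_i$, and let $z_i$ be the length of its marked edge. Since $z_i$ is a signed sum of the body lengths, it lies within $K\delta_i$ of an integer multiple of $x_i$. As $2/3\leq z_i/x_i\leq3/2$, no multiple is closer to $z_i$ than $x_i$ itself. So
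\[
 |z_i-x_i|\leq K\delta_i.
\]
Put $u=x_1$, $v=x_{K+1}$ and $w=x_{2K}+\delta_{2K}$. For $i\leq K$ we have $x_i<v$ and $z_i>w$, so $\delta_i>(w-v)/K$. For $i>K$ we have $x_i\geq v$ and $z_i<u$, so $\delta_i>(v-u)/K$. The intervals are disjoint, and hence
\[
 v-u\geq\sum_{i\leq K}\delta_i>w-v\geq\sum_{i>K}\delta_i>v-u.
\]
This contradiction proves the claim.

It follows that the marked edge of $D_0$ is more than $(3/2)^T\geq K$ times as long as any edge of its body. This violates the triangle inequality.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ex1}]
Let $G$ be realizable in $\R$, with $n$ vertices and $m>n$ edges. For large $n$ we have $m\leq2n$ by \eqref{eq:known}. Take a largest family of edge-disjoint cycles, say $t\geq1$ of them. At least $t/2$ of these have length at most $K=\lceil4n/t\rceil$. Proposition~\ref{prop:obstruction} gives
\[
 \frac t2\leq2K\lceil\log_{3/2}K\rceil=O\!\left(\frac{n\ln n}{t}\right),
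\]
so $t=O(\sqrt{n\ln n})$.

By a theorem of Erd\H os and P\'osa \cite{EP}, there is an absolute constant $c$ such that, for $s\geq2$, every graph with $n$ vertices and at least $n+cs\ln s$ edges has $s$ edge-disjoint cycles. Taking $s=t+1$, we get
\[
 m-n<c(t+1)\ln(t+1)=O\!\left(\sqrt n\,(\ln n)^{3/2}\right).\qedhere
\]
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

Theorems~\ref{thm:Kn} and~\ref{thm:Knn} answer Problems~6.3 and~6.4 of \cite{MMRR}, and Theorem~\ref{thm:exd} answers their Problem~6.1 for $d\geq2$. On the line we have found the exponent of the error term, but not its exact order.

\begin{problem}
Where does $E_1(n)$ lie between $\sqrt n$ and $\sqrt n\,(\ln n)^{3/2}$?
\end{problem}

Theorem~\ref{thm:union} also leaves a logarithmic gap, which enters through the dyadic decomposition in Lemma~\ref{lem:chain}. By the proofs in Section~\ref{sec:union}, the following question is equivalent to asking whether a second clique on $O(n^{1/3})$ vertices is enough.

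\begin{problem}
Can the edges of $K_n$ be listed so that every initial segment $A$ satisfies $\lambda(A)=O(n^{1/3})$?
\end{problem}

Finally, we have not tracked how the lower bound in Theorem~\ref{thm:exd} depends on the dimension.

\begin{problem}
For $d\geq2$, does $E_d(n)\ln n/n$ converge? If so, how does the limit depend on $d$?
\end{problem}

\end{document}
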